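\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dv}{div}

\title{The global canard explosion in mass-action networks\\
with a fast subnetwork of any rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the global canard explosion for mass-action networks, and for general
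smooth slow--fast systems, with one slow direction and any number of fast
ones. Suppose that an S-shaped critical curve carries an unfolded canard point
and that its singular cycles exist. Then the periodic orbits that turn once
around the equilibrium form exactly one smooth arc. It leads from the Hopf
point through all canard cycles to the relaxation oscillations, and the canard
cycles occupy an exponentially short parameter interval. We assume no
invariant surface, no condition on the Krupa--Szmolyan coefficient and no
stability of the cycles. For cooperative fast subnetworks the hypotheses
reduce to conditions on the critical set, and the arc contains every nearby
periodic orbit. This proves both explosions of the three-variable Oregonator
for every ratio of its fast time scales. In general the arc is not that of a
planar system: already in rank two its number of turning points can grow like
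$1/\eps$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a canard explosion the small cycles of a Hopf bifurcation grow into
relaxation oscillations while a parameter moves through an exponentially short
interval \cite{BCDD}. For one fast and one slow variable there is a geometric
theory, due to Dumortier and Roussarie \cite{DR96} and to Krupa and Szmolyan
\cite{KS}; degenerate Hopf points in the plane are studied in \cite{DR09}.
Chemical models, however, often have several fast species. The Oregonator
\cite{FN}, whose explosion was found by Br{\o}ns and Bar-Eli \cite{BB}, has
two, and the proofs of its global explosion that we know concern a planar
reduction \cite{XSZ,BH}.

Beldiman and Halanay \cite{BH} consider mass-action networks with one slow
direction and a fast subnetwork of rank $s$. For every $s$ they express the
Krupa--Szmolyan coefficient $A$, which decides the criticality of the Hopf
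point, in terms of the fluxes \cite[Theorem~8.1]{BH}. They prove the global
explosion for $s=1$ and $A\neq0$ \cite[Theorem~6.1]{BH}. They leave the case
$s\ge2$ open and propose to approach it through an attracting invariant
surface along the singular cycles. The strongest result we know for several
fast variables is that of Krupa and Touboul \cite{KT}, stated for delay
equations. Besides hypotheses on the shape of the critical curve and on the
fast connections, which we also make, it requires contraction to outweigh
expansion along every canard cycle without head. This excludes all subcritical
explosions. Without that requirement they obtain the net contracting cycles,
but no family joining them to the Hopf point.

Our main result is the global explosion for every rank
(Theorem~\ref{thm:main}). It needs neither an invariant surface, nor
$A\neq0$, nor net contraction, and it includes uniqueness. The cycles that
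turn once around the equilibrium form a single arc, without isolated closed
branches, and the arc is parametrised by the place where a cycle leaves the
middle branch of the critical curve. The flux formula of \cite{BH} for the
location of the explosion then holds in every rank
(Corollary~\ref{cor:location}). The proof combines two classical tools. Near
the canard point the system projects onto a planar family of rotated vector
fields in the sense of Duff \cite{Duff}, so that a Melnikov integral has a
positive integrand. Elsewhere we use the second compound of the variational
equation, as in Muldowney \cite{Mul}. There it suffices to know growth factors
up to $e^{o(1/\eps)}$, and no blow-up is needed.

The second result concerns cooperative fast subnetworks
(Theorem~\ref{thm:coop}). Relaxation oscillations of monotone systems with a
slow feedback were constructed by Gedeon and Sontag \cite{GS}. We show that
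the fast connections exist automatically, that the arc contains all periodic
orbits near the singular cycles, and that a single Floquet multiplier governs
their stability, as in the plane. This applies to both canard points of the
three-variable Oregonator, whatever their criticality
(Corollary~\ref{cor:oreg}).

The third result shows that invariant surfaces cannot give the general
theorem. Carter and Champneys \cite{CC} discovered that foci of the fast
subsystem make a branch of canard cycles fold repeatedly, and derived an
asymptotic formula for the folds. We prove a lower bound of order $1/\eps$ for
their number in our setting. We also give a network of rank two to which the
main theorem applies, although some of its cycles lie on no orientable
invariant surface (Theorem~\ref{thm:foci} and Example~\ref{ex:foci}).

Section~\ref{sec:setting} states the hypotheses. Sections~\ref{sec:local}
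and~\ref{sec:takeoff} contain the local and the linear analysis, and
Section~\ref{sec:global} the main theorem. Sections~\ref{sec:coop}
and~\ref{sec:foci} treat cooperative subnetworks and foci, and
Section~\ref{sec:disc} lists what remains open.

\section{Setting}\label{sec:setting}

Consider a mass-action network whose reaction vectors split into fast and slow
parts. Let the fast parts span a space of dimension $s\ge1$, and all parts
together a space of dimension $s+1$. If the rate constants depend smoothly on
a parameter $\lambda$, the dynamics on a stoichiometric class has the form
\cite[Section~8]{BH}
\begin{equation}\label{eq:sys}
  y'=f(y,u,\lambda,\eps),\qquad u'=\eps\beta(y,u,\lambda,\eps),\qquad
  y\in\R^s,\quad u\in\R .
\end{equation}
We use only that $f$ and $\beta$ are $C^\infty$. The \emph{layer equation} is
\eqref{eq:sys} at $\lambda=\eps=0$. At these values put $M=D_yf$, and let
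$\mu(y,u)$ be the largest real part of an eigenvalue of $M$.

A \emph{fold} is a layer equilibrium at which $0$ is a simple eigenvalue of
$M$, the other eigenvalues have negative real parts, and
\[
  F_{zz}=\ell D_y^2f[\xi,\xi]\neq0,\qquad F_u=\ell f_u\neq0 .
\]
Here $\xi$ and $\ell$ are right and left null vectors with $\ell\xi=1$. A fold
is a \emph{canard point} if $\beta=0$ and $F_uG_z<0$, where
$G_z=D_y\beta\,\xi$. It is \emph{unfolded} by $\lambda$ if the derivative
$G_\lambda$ of $\beta$ along the continued fold is not zero. We assume the
following, after an affine change of $u$ that may reverse its sign.
\begin{enumerate}[label=(E\arabic*)]
\item The layer equilibria include an arc $S$ made of three graphs
  $S_j=\{(y_j(u),u):0\le u\le1\}$, $j=l,m,r$. They are disjoint except for a
  fold $q_0\in S_l\cap S_m$ at $u=0$ and a fold $q_1\in S_m\cap S_r$ at $u=1$.
  For fixed $u$, the other points of $S_l$ and $S_r$ are hyperbolic sinks, and
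  those of $S_m$ are hyperbolic with one unstable direction.
\item The fold $q_0$ is a canard point unfolded by $\lambda$, and
  $\beta\neq0$ on $S\setminus\{q_0\}$.
\end{enumerate}
Thus $\beta<0$ on $S_l$ and $\beta>0$ on $S_m\cup S_r$, except at $q_0$. Two
nonconstant layer orbits issue from each interior point of $S_m$, and one from
each fold. We call them \emph{separatrices} and assume:
\begin{enumerate}[label=(E\arabic*),start=3]
\item Every separatrix converges to a sink on $S$.
\end{enumerate}
For $s=1$, the hypotheses of \cite[Theorem~6.1]{BH} imply (E1)--(E3).

Basins of sinks are open, so each of the two separatrices of $y_m(u)$ ends on
the same branch for all $0<u<1$. One of them ends on $S_l$ near $q_0$, and one
ends on $S_r$ near $q_1$. Hence there is always a \emph{left} separatrix,
ending on $S_l$, and a \emph{right} one, ending on $S_r$.

The \emph{singular cycles} $\Gamma_\sigma$ start and end at $q_0$. For
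$0<\sigma\le1$, $\Gamma_\sigma$ climbs $S_m$ to the height $u=\sigma$, jumps
to $S_l$ and descends it. For $1<\sigma\le2$, it climbs $S_m$ to the height
$2-\sigma$, jumps to $S_r$, climbs to $q_1$, jumps to $S_l$ and descends it.
So $\Gamma_2$ is the singular relaxation oscillation. Put $\Gamma_0=\{q_0\}$
and $\Gamma_\sigma=\Gamma_2$ for $\sigma>2$. Let $\D$ be the union of the
singular cycles, and
\[
  I(\sigma)=\int_{\Gamma_\sigma\cap S}\mu\,\Big|\frac{du}{\beta}\Big| .
\]
The integral converges at $q_0$, where $du$ and $\beta$ both vanish to first
order along $S$. Both $\Gamma_\sigma$ and $I(\sigma)$ are continuous in
$\sigma$, and $I(2)<0$. The additional hypothesis of \cite{KT} is $I<0$ on
$(0,1)$.

\section{The passage near the canard point}\label{sec:local}

\begin{lemma}[Normal form]\label{lem:nf}
Near $q_0$ there are coordinates $(z,p,w)\in\R\times\R\times\R^{s-1}$, of any
prescribed finite smoothness in the point and in $(\lambda,\eps)$, in which
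\begin{equation}\label{eq:nf}
  z'=kp,\qquad p'=k(-\eps z+pa),\qquad w'=Bw .
\end{equation}
The functions $k>0$ and $a$ depend only on $(z,p,\lambda,\eps)$, and
$\langle Bw,w\rangle\le-b|w|^2$ for some $b>0$. At the origin $a=0$, $a_z>0$
and $a_\lambda\neq0$. For $\lambda=\eps=0$, $u$ is a function of $(z,p)$ with
$u_p<0$.
\end{lemma}

\begin{proof}
Append $\lambda'=\eps'=0$. Near an equilibrium with no eigenvalue in the open
right half-plane, the centre manifold and the strong stable foliation can be
straightened simultaneously, with any prescribed finite smoothness
\cite[Chapter~5]{SSTC}. Then $w'=Bw$, and the other coordinates obey the
equation on the centre manifold, independently of $w$. The leaves lie in level
sets of $(\lambda,\eps)$ and, for $\eps=0$, of $u$, since these remain first
integrals when the nonlinear terms are cut off. The equation on the centre
manifold is $\tilde z'=F$, $\tilde u'=\eps G$. At the origin
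$F=F_{\tilde z}=G=0$, and the derivatives $F_{zz}$, $F_u$, $G_z$ are those of
Section~\ref{sec:setting}.

Use $p=F$ in place of $\tilde u$, and write
$F_{\tilde u}G=-g(\tilde z)+p\,e(\tilde z,p)$, suppressing the parameters.
Then $\tilde z'=p$ and $p'=-\eps g+p(F_{\tilde z}+\eps e)$. At the origin
$dg/d\tilde z=-F_uG_z>0$, so $g$ has a simple zero $\tilde z_e$. Define $z$ by
$z^2/2=\int_{\tilde z_e}^{\tilde z}g$ and $k=dz/d\tilde z>0$. Then $g=kz$,
which gives \eqref{eq:nf} with $a=(F_{\tilde z}+\eps e)/k$. Replacing $(z,p)$
by $(-z,-p)$ if necessary, we have $a_z>0$.

The condition $a_\lambda\neq0$ says that $F_{\tilde z}$ has nonzero derivative
along the curve $F=G=0$. The unfolding condition says the same of $G$ along
$F=F_{\tilde z}=0$. Both mean that the Jacobian of $(F,F_{\tilde z},G)$ in
$(\tilde z,\tilde u,\lambda)$ is invertible. Finally, $u$ is a first integral
of the layer equation, so $u_z=-au_p$. At $q_0$ this gives $u_{zz}=-a_zu_p$,
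which is positive because $u$ has a nondegenerate minimum on $S$.
\end{proof}

We choose the sign of $\lambda$ so that $a_\lambda>0$. Fix a small closed
coordinate box $U\subset\{u<\frac12\}$ on which $a_z,a_\lambda>0$. For the
layer equation, $S_l$ and $S_m$ are the negative and the positive $z$-axis.
For $\eps>0$ the origin is the only equilibrium in $U$. Its linearisation in
$(z,p)$ has determinant $\eps k^2$ and trace $k\nu$, where
\[
  \nu=a(0,0,\lambda,\eps).
\]
The Hopf point $\lambda_H=O(\eps)$ is the zero of $\nu$. For a small fixed
$\rho>0$, the section
\[
  \Sigma=\{z=0,\ 0<p<\rho,\ |w|<\rho\}
\]
is transverse to the flow. At $\lambda=\eps=0$ its closure meets $\D$ only in
$q_0$. A \emph{simple cycle} is a periodic orbit that meets $\Sigma$ exactly
once; this is what we mean by turning once around the equilibrium. A
\emph{loop} of a periodic orbit is an arc between consecutive crossings of
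$\Sigma$.

\begin{lemma}[Shape]\label{lem:shape}
Let $(\lambda_n,\eps_n)\to0$ with $\eps_n>0$, and let $\gamma_n$ be periodic
orbits that have points at distance $o(1)$ from $\D\cup\overline\Sigma$. Then
$\gamma_n$ meets $\Sigma$ for large $n$, and $\gamma_n\cap\overline\Sigma$
shrinks to $q_0$. Every sequence of loops of the $\gamma_n$ has a subsequence
that converges to some $\Gamma_\sigma$ in the Hausdorff metric. If $\sigma>0$,
these loops run once through $\Gamma_\sigma$ and spend a bounded time outside
each neighbourhood of $S$.
\end{lemma}

\begin{proof}
Prolong $S$ slightly at both ends. By the unstable and centre manifold
theorems, a nonconstant layer orbit that stays near a point of $S$ for all
negative times is a separatrix. Hence orbits that start at distance $o(1)$
from $S$ can leave $S$ only along a separatrix. Indeed, the time they need to
reach a given small distance tends to infinity, so a limit of their first
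points at this distance has such a backward orbit.

Away from $S$ the orbits follow layer orbits, by continuous dependence. Near
$S\setminus\{q_0\}$, $u$ is monotone with speed of order $\eps$. So, along a
subsequence, orbits whose initial points tend to a point of
$\D\setminus\{q_0\}$ follow the rest of a singular cycle. They may climb $S_m$
and take a separatrix. If they reach $S_r$, they climb to $q_1$, where they
must leave $S$ because $u$ keeps growing. They end by descending $S_l$. The
same holds for orbits that come $o(1)$-close to $q_0$ and then move away from
it. If the initial points tend to a point of $\overline\Sigma$ with $p=0$, the
orbits come $o(1)$-close to $q_0$. If the limit has $p>0$, then, $\rho$ being
small, they run near the separatrix of $q_0$, land on the prolongation of
$S_r$, and again end by descending $S_l$.

On the descent there are points with $z<0$, $0<p=o(1)$ and $w=o(1)$. In the
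quadrant $z<0$, $p\ge0$ an orbit cannot return to $p=0$, where $p'>0$.
Moreover $R=(p^2+\eps z^2)^{1/2}$ satisfies $dR/dz=pa/R\le|\nu|+CR$ there, so
$R$ remains $o(1)$. A periodic orbit neither tends to the equilibrium nor
meets the invariant leaf $z=p=0$. It therefore reaches $\Sigma$ at distance
$o(1)$ from $q_0$.

A periodic orbit contained in $U$ has $w=0$ and encircles the origin. Such an
orbit, like every loop contained in $U$, enters the quadrant at $p=0$ and so
reaches $\Sigma$ with $p=o(1)$, while $|w|$ does not increase. This proves the
first assertion. If a sequence of loops does not shrink to $q_0$, apply the
above to their first points at distance $r$ from $q_0$, and let $r\to0$ along
a diagonal subsequence.
\end{proof}

A \emph{convergent sequence} is a sequence of simple cycles, with
$(\lambda,\eps)\to0$, that converges to a singular cycle $\Gamma$ as in the
lemma. We omit its index, write $T$ for the period, and allow constants
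$c,C>0$ to depend on the sequence. We shall use the following principle: a
property that holds eventually along every convergent sequence holds for all
simple cycles with $|\lambda|$ and $\eps$ small.

\begin{lemma}[Passage]\label{lem:pass}
The following holds eventually along a convergent sequence, for small fixed
$z_0>0$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\Gamma\neq\Gamma_0$, the cycle passes from $z=-z_0$ through $\Sigma$
  to $z=z_0$ with $p\ge c\eps$. Moreover $c\le\eps T\le C$, and
  $\eps\oint\mu\,dt\to I(\sigma)$, where $\Gamma=\Gamma_\sigma$.
\item If $\Gamma\neq\Gamma_0,\Gamma_2$, then $p\le C\eps$ on this passage for
  $z_0/2\le|z|\le z_0$.
\item We have $\nu\ge-2\sqrt\eps$. If $\Gamma\neq\Gamma_2$, then also
  $\nu\le2\sqrt\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
As long as $p>0$, the passage projects to a graph $p(z)$ with
\begin{equation}\label{eq:graph}
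  p_z=-\eps z/p+a .
\end{equation}

(a) We have seen that $p>0$ for $-2z_0\le z\le0$. After a zero of $p$ with
$z>0$, $p$ stays negative until $z$ is negative, and the orbit cannot return
to $z>0$ in $U$ without crossing $\Sigma$. Since the cycle follows $\Gamma$ to
$z=3z_0$, we have $p>0$ up to $z=2z_0$. Crossing either interval
$z_0\le|z|\le2z_0$ takes time $O(1/\eps)$, so each contains a point with
$p\ge c\eps$. At a critical point of $p(z)$, \eqref{eq:graph} gives
$pp_{zz}=-\eps+pa_z$. Hence $p$ has no local minimum below $\eps/\max a_z$,
and $p\ge c\eps$ on $[-z_0,z_0]$. The passage through $|z|\le r$ thus takes
time at most $Cr/\eps$. The other claims follow from $\eps\,dt=du/\beta$ near
$S\setminus\{q_0\}$.

(b) For $\Gamma\neq\Gamma_0$ and $-2z_0\le z\le-z_0/2$ we have $p=o(1)$ and
$a\le-c$. So $p_z\le-c/2$ whenever $p\ge C\eps$. Therefore $p$ is below
$C\eps$ by $z=-z_0$ and stays so on this interval. If also
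$\Gamma\neq\Gamma_2$, the same argument applies with $z$ decreasing from
$2z_0$.

(c) On the half-lines $p=\sqrt\eps|z|>0$, the difference $a-\nu$ has the sign
of $z$, and
\[
  \frac{d}{dz}\big(p-\sqrt\eps|z|\big)=a-2\sqrt\eps\,\sign z .
\]
The passage starts below the left half-line: at $p=0$ if $\Gamma=\Gamma_0$,
and with $p\le C\eps$ otherwise. Since $p(0)>0$, it crosses this half-line
upwards, so $\nu\ge-2\sqrt\eps$. If $\Gamma\neq\Gamma_2$, it likewise crosses
the right half-line downwards, so $\nu\le2\sqrt\eps$.
\end{proof}

\section{The take-off coordinate}\label{sec:takeoff}

The chart of Lemma~\ref{lem:nf} differs from its value at $\lambda=\eps=0$ by
a map close to the identity. We cut this map off outside a neighbourhood of
$U$ and conjugate \eqref{eq:sys} by it. The resulting vector field $X$ has the
form \eqref{eq:nf} in a \emph{fixed} chart on $U$. It agrees with
\eqref{eq:sys} for $u\ge\frac12$, and everywhere if $\lambda=\eps=0$.
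Lemmas~\ref{lem:shape} and~\ref{lem:pass} are not affected.

\begin{lemma}[Rates]\label{lem:rates}
Take a convergent sequence with $\Gamma\neq\Gamma_0$ and a compact arc
$K\subset S$. Consider time intervals $[\tau,t]$ of length at most $T$ during
which the cycle spends a bounded time outside each neighbourhood of $K$. Let
$V'=NV$ along the cycle, where the matrix $N$ is a continuous function of the
point and of $(\lambda,\eps)$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\alpha$ is the largest real part of the spectrum of $N$ on $K$, then
  $|V(t)|\le|V(\tau)|\exp\big(\int_\tau^t\alpha+o(1/\eps)\big)$.
\item Let $E^s\oplus E^c$ be a continuous $N$-invariant splitting over $K$,
  and $\alpha$ the least real part of the spectrum on $E^c$. If the angle
  between $V$ and $E^s$ is bounded below near $K$, then
  $|V(t)|\ge|V(\tau)|\exp\big(\int_\tau^t\alpha-o(1/\eps)\big)$.
\end{enumerate}
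Spectra are taken at $\lambda=\eps=0$, $\alpha$ is extended continuously off
$K$, and the errors are uniform in $\tau$, $t$ and $V$.
\end{lemma}

\begin{proof}
Given $\eta>0$, compactness gives $L$ such that
$\|e^{LN}\|\le e^{L(\alpha+\eta)}$ at all points of $K$. Cut $[\tau,t]$ into
blocks of length $L$. The points of $K$ are layer equilibria, so over a block
that starts close enough to $K$ the growth factor is at most
$\exp(\int\alpha+2\eta L)$. The number of other blocks is bounded. The total
error in the exponent is at most $2\eta T+O(1)$, and $\eta$ is arbitrary. This
proves (a). For (b), argue in the same way with
$|e^{LN}V|\ge c|e^{LN}V^c|\ge e^{L(\alpha-\eta)}|V|$, which holds for large
$L$; here $V^c$ is the component in $E^c$.
\end{proof}

\paragraph{Bivectors and cones.}
The exterior product of $j$ solutions of $V'=DX\,V$ solves a linear equation
with the compound matrix $DX^{[j]}$, whose eigenvalues are the sums of $j$
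eigenvalues of $DX$ \cite{Mul}. On $S$ the eigenvalues of $DX$ are $0$ and
those of $M$, and at most one of the latter has nonnegative real part. So the
largest real part for $DX^{[2]}$ is $\mu$.

Suppose that over $K$ the number $\mu$ is a simple eigenvalue of $M$ and
exceeds the real parts of the others. Let $E^s$ be the invariant space of
these others, and $E^c$ the invariant plane of $\mu$ and $0$. If a plane has
its angle with $E^s$ bounded below, its unit bivector has a component along
$\Lambda^2E^c$ that is bounded below. So if a plane of solutions keeps such an
angle near $K$, Lemma~\ref{lem:rates}(b) gives for its bivector $\Xi$
\begin{equation}\label{eq:area}
  |\Xi(t)|\ge|\Xi(\tau)|\exp\Big(\int_\tau^t\mu-o(1/\eps)\Big).
\end{equation}

We also use the standard cone construction. Let $N$ be $C^1$, with a spectral
splitting $E^s\oplus E^c$ over $K$ such that the real parts on $E^s$ are
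negative and smaller than those on $E^c$. Extend the projections to a
neighbourhood and choose Lyapunov norms, glued by a partition of unity. These
vary slowly along orbits, because $X$ is small near $K$. Hence, in a
neighbourhood of $K$ and for small $(\lambda,\eps)$, the \emph{stable cone}
$\{|V^c|\le|V^s|\}$ is backward invariant, and $|V^s|$ decreases while $V$
lies in it.

\paragraph{The take-off section.}
Choose $u_1\in(\frac12,1)$ so close to $1$ that
\begin{equation}\label{eq:u1}
  \int_{S_m\cap\{u\ge u_1\}}\mu\,\Big|\frac{du}\beta\Big|
  <\int_{S_l\cap\{1/2\le u\le u_1\}}|\mu|\,\Big|\frac{du}\beta\Big| .
\end{equation}
Fix $u_2\in(u_1,1)$ and put $K=S_m\cap\{u\le u_2\}$. Let $\ell(u)$ be a left
eigenvector of $M$ for $\mu$ along $K$, positive on the direction of the right
separatrix. Let $\chi(u)$ be a cut-off function with small support, equal to
$1$ near $0$. Near $K$ define
\[
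  \zeta=\chi(u)\,z+(1-\chi(u))\,\ell(u)\big(y-y_m(u)\big),\qquad
  \pi=(\zeta,u).
\]
Along $K$ the form $D_y\zeta$ is a positive multiple of $\ell$, so
$\ker d\pi$ is the stable space of $M$. Thus $\pi$ is a chart on the surface
formed near $K$ by $\{w=0\}$ and the local unstable manifolds of $S_m$. On
this surface draw a smooth curve close to $K$, made of three pieces.
\begin{itemize}[nosep]
\item The \emph{left leg} leaves $q_0$ along $\{z=0,\ p<0\}$ and crosses the
  left separatrices transversally, with $u$ increasing to $u_1$.
\item The \emph{cap} is a concave arc in $u_1\le u<u_2$ from $\zeta=-r$ to
  $\zeta=r$, on which $u$ is constant for $|\zeta|\le r/2$.
\item The \emph{right leg} crosses the right separatrices transversally, with
  $u$ decreasing from $u_1$. It ends just after crossing the separatrix of
  $q_0$ inside $U$.
\end{itemize}
Parametrise the curve by $\sigma$, with $\sigma=u$ on the left leg and
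$\sigma=2-u$ on the right leg. Thicken it slightly along the fibres of $\pi$
to a hypersurface $\Pi$, and keep $\sigma$ constant on the fibres.

For small $\lambda$ and $\eps>0$ the flow is transverse to $\Pi$. Near $q_0$
this holds because $z'=kp<0$. On the flat part of the cap $u'>0$, and on the
rest of the cap both $\zeta'$ and $u'$ point outwards. Elsewhere the layer
flow is transverse. By Lemmas~\ref{lem:shape} and~\ref{lem:pass}, a simple
cycle stays near $K$ from its crossing of $\Sigma$ until it first meets $\Pi$,
at an interior point. We call this its \emph{take-off point}, and its
coordinate $\sigma(\gamma)$. Along a convergent sequence with limit
$\Gamma_{\sigma_0}$ we have $\sigma(\gamma)\to\sigma_0$, unless
$\sigma_0\in[u_1,2-u_1]$; in that case $\sigma(\gamma)$ approaches this
interval.

We make one more requirement. Over $K$, the matrix
$\hat N=\begin{psmallmatrix}DX&X_\lambda\\0&0\end{psmallmatrix}$ has the stable
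space $\ker d\pi\times\{0\}$, and its other eigenvalues are $\mu\ge0$, $0$ and
$0$. We take $\Pi$ so close to $K$ that the stable cone $\mathcal C$ of
$\hat N$ is available up to $\Pi$, and that on $\Pi$ it contains the nonzero
vectors of $\ker d\pi\times\{0\}$ in its interior.

\begin{proposition}\label{prop:key}
Let $\gamma$ be a simple cycle with $|\lambda|$ and $\eps$ small, and let
$\mathcal P(q,\lambda)$ be the Poincar\'e map of $\gamma$ on $\Pi$. Then, in
local coordinates on $\Pi$, the map
\[
  \mathcal J(q,\lambda)=\big(q-\mathcal P(q,\lambda),\ \sigma(q)\big)
\]
has an invertible derivative at the take-off point.
\end{proposition}

\begin{proof}
Otherwise there is a convergent sequence with unit vectors $(V_1,h)$ in the
kernel. Let the cycle cross $\Sigma$ at $t=0$ and take off at $t_1\in(0,T)$.
Then $V'=DX\,V+hX_\lambda$ has a solution with
\[
  V(t_1)=V_1\in\ker d\pi,\qquad V(t_1-T)\in V_1+\R X .
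\]
The bivector $\Xi=X\wedge V$ satisfies
\begin{equation}\label{eq:Xi}
  \Xi'=DX^{[2]}\,\Xi+h\,X\wedge X_\lambda,\qquad
  \Xi(t_1-T)=\Xi(t_1)=X\wedge V_1 .
\end{equation}
In $U$ put $\theta=(dz\wedge dp)(\Xi)$ and $E(t)=\exp(-\int_0^t\dv)$, where
$\dv$ is the divergence of the $(z,p)$-part of \eqref{eq:nf}. This part does
not depend on $w$, so
\begin{equation}\label{eq:mel}
  (E\theta)'=h\,Ek^2p^2a_\lambda .
\end{equation}
If $\Gamma$ is $\Gamma_0$ or $\Gamma_2$, then $\ker d\pi$ is the $w$-space at
the take-off point, and $\theta(t_1)=0$.

Let first $\Gamma=\Gamma_0$. The cycle lies in $U\cap\{w=0\}$, and integrating
\eqref{eq:mel} over $[t_1-T,t_1]$ gives $h=0$. The $w$-component of $V$ solves
a strictly contracting equation and has equal values at both ends. So $V_1=0$,
a contradiction.

Now let $\Gamma\neq\Gamma_0$, and let $t_-<0$ be the time at which the passage
of Lemma~\ref{lem:pass} has $z=-z_0$.

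\emph{Step 1: from $\Pi$ to $\Sigma$.} After the take-off, $\mu\le0$ on the
slow arcs of $\Gamma$, except possibly on an arc of $S_m$ above $u_1$. If
there is such an arc, $\Gamma$ later descends $S_l$ from $u_1$ to $\frac12$,
and \eqref{eq:u1} compensates for it. Hence $\int_\tau^t\mu\le o(1/\eps)$
whenever $t_1-T\le\tau\le t$ and $t_-\le t\le0$. Also
$\int_{t_1-T}^0\mu\le-c/\eps$. Lemma~\ref{lem:rates}(a) and variation of
constants in \eqref{eq:Xi} give
\begin{equation}\label{eq:step1}
  |\Xi|\le e^{o(1/\eps)}\ \text{ on }[t_-,0],\qquad
  |\Xi(0)|\le e^{-c/\eps}+e^{o(1/\eps)}|h| .
\end{equation}

\emph{Step 2: from $\Sigma$ to $\Pi$.} The vector $\hat V=(V,h)$ solves
$\hat V'=\hat N\hat V$. At $t=0$ we have $p\ge c\eps$, while $w$ is
exponentially small, since it has decayed during $[t_-,0]$. So $|X|\ge c\eps$,
and the direction of $X$ tends to $\partial_z$, which has no stable component.
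The distance from $V$ to $\R X$ is $|\Xi|/|X|$. Therefore
\[
  |\hat V^s(0)|\le C\big(|\Xi(0)|/\eps+|h|\big)+o(1)\,|\hat V(0)| .
\]
Let $0\le t\le t_1$. If $\hat V(t)\in\mathcal C$, then $\hat V\in\mathcal C$
on $[0,t]$, where $|\hat V^s|$ decreases and is comparable to $|\hat V|$.
Hence
\begin{equation}\label{eq:step2}
  \hat V(t)\in\mathcal C\quad\Longrightarrow\quad
  |\hat V(t)|\le C\big(|\Xi(0)|/\eps+|h|\big).
\end{equation}
If $\hat V(t)\notin\mathcal C$, then $\hat V\notin\mathcal C$ on $[t,t_1]$.
Lemma~\ref{lem:rates}(b), with $\alpha=0$, then gives
$|\hat V(t)|\le e^{o(1/\eps)}|\hat V(t_1)|$. Together with \eqref{eq:step1},
both cases give $|\Xi|\le e^{o(1/\eps)}$ on $[t_-,t_1]$.

\emph{Step 3: $h$ is exponentially small.} If $\Gamma\neq\Gamma_2$, let
$t_+\in(0,t_1)$ be the time at which $z=z_0$. If $\Gamma=\Gamma_2$, let
$t_+=t_1$, so that $\theta(t_+)=0$. On $S\cap U$ the divergence of the layer
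field in $(z,p)$ is $\mu$, which has the sign of $z$. Hence
$E(t_-)\le e^{-c/\eps}$, and in the first case also $E(t_+)\le e^{-c/\eps}$.
So $E\theta$ is exponentially small at both ends of $[t_-,t_+]$. The function
$Ek^2p^2a_\lambda$ is nonnegative, and it is at least $c\eps^2$ on $[-1,0]$.
Thus \eqref{eq:mel} gives $|h|\le e^{-c/\eps}$.

\emph{Step 4.} Since $h\to0$ and $V_1\in\ker d\pi$, we have
$\hat V(t_1)\in\mathcal C$. By \eqref{eq:step2}, \eqref{eq:step1} and Step~3,
this unit vector is exponentially small, a contradiction.
\end{proof}

\section{The global canard explosion}\label{sec:global}

\begin{theorem}[Global canard explosion in every rank]\label{thm:main}
Assume (E1)--(E3) and let $0<\delta<1$. There are $\lambda_0,\eps_0,c>0$ such
that for $0<\eps<\eps_0$ the simple cycles with $|\lambda|\le\lambda_0$,
together with their parameter values, form exactly one embedded $C^1$ arc
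\[
  \sigma\mapsto\big(\gamma_\sigma,\lambda(\sigma)\big),\qquad
  0<\sigma\le\sigma_*,\qquad |\sigma_*-2|<\delta .
\]
Let $m_1,\dots,m_s$ be the nontrivial Floquet multipliers of $\gamma_\sigma$.
\begin{enumerate}[label=(\alph*),nosep]
\item As $\sigma\to0$, $\gamma_\sigma$ shrinks to the equilibrium and
  $\lambda(\sigma)\to\lambda_H$. At the other end
  $\lambda(\sigma_*)=\lambda_0$, and $\gamma_{\sigma_*}$ is an attracting
  relaxation oscillation.
\item For all $\sigma$, the Hausdorff distance between $\gamma_\sigma$ and
  $\Gamma_\sigma$ is less than $\delta$.
\item For $\delta\le\sigma\le2-\delta$ we have
  $|\lambda(\sigma)-\lambda(1)|\le e^{-c/\eps}$.
\item For $\sigma\ge\delta$ and all $j$ we have
  $\eps\log|m_j|\le I(\sigma)+\delta$.
\item For all $\sigma$, $d\lambda/d\sigma$ has the sign of $\prod_j(1-m_j)$.
  In particular, the cycle is unstable where $d\lambda/d\sigma<0$.
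\end{enumerate}
\end{theorem}

\begin{proof}
We may decrease $\delta$. So assume that $I+\delta<0$ on $[2-\delta,2]$, and
that $U$ contains the $2\delta$-neighbourhood of $\Gamma_\sigma$ for
$\sigma\le\delta$. Choose $u_1>1-\delta$ satisfying \eqref{eq:u1}, such that
$\Gamma_\sigma$ and $I(\sigma)$ vary by less than $\delta/2$ on $[u_1,2-u_1]$.
Let $Z$ be the set of pairs $(\gamma,\lambda)$ with $\gamma$ simple and
$|\lambda|\le\lambda_0$, topologised by the take-off point and $\lambda$.

\emph{Estimates.} We apply the principle stated after Lemma~\ref{lem:shape}.
For small $\lambda_0$ and $\eps_0$, every element of $Z$ has
$\sigma(\gamma)<2+\delta$ and satisfies (b) with $\sigma=\sigma(\gamma)$. It
satisfies (d) by Lemma~\ref{lem:rates}(a) for $DX^{[2]}$, because $1\cdot m_j$
is an eigenvalue of the second exterior power of the monodromy matrix. By
Lemma~\ref{lem:pass}, $T\le\eps^{-2}$ if $\sigma\ge\delta$; moreover
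$\nu\ge-2\sqrt\eps$ always, and $\nu\le2\sqrt\eps$ if $\sigma\le2-\delta$.
Keeping $\lambda_0$, we decrease $\eps_0$ so that $\lambda>-\lambda_0$ on $Z$,
and $\lambda<\lambda_0$ where $\sigma\le2-\delta$. Now fix $\eps$.

\emph{Local structure.} A simple cycle meets $\overline\Sigma$ only in one
interior point, transversally. So the nearby fixed points of its Poincar\'e
map are simple cycles. By Proposition~\ref{prop:key}, $Z$ is locally a $C^1$
curve with coordinate $\sigma$, cut off at $\lambda=\lambda_0$.

\emph{The Hopf end.} The cycles with $\sigma\le\delta$ are closed orbits in
the plane $U\cap\{w=0\}$. For $\nu\neq0$ the origin is a hyperbolic sink or
source in this plane, so such cycles can approach it only as
$\lambda\to\lambda_H$. Near $\lambda_H$ and near the origin, the return map of
the negative $p$-axis is $\sigma\mapsto\sigma R(\sigma,\lambda)$, where $R$ is
$C^1$ and
\[
  R(0,\lambda)=\exp\big(2\pi\nu/\sqrt{4\eps-\nu^2}\big).
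\]
So cycles approach the origin only if $\sigma\to0$. Since $\nu_\lambda>0$, the
implicit function theorem shows that $Z$ has exactly one element for each
small $\sigma>0$, and that its parameter tends to $\lambda_H$.

\emph{Compactness.} For $\sigma_0>0$, the periods on
$Z\cap\{\sigma\ge\sigma_0\}$ are bounded. We know this for $\sigma\ge\delta$.
The other cycles are planar and stay away from the equilibrium. They are
covered by finitely many flow boxes, each of which a planar closed orbit
crosses at most once. A limit of cycles in $Z\cap\{\sigma\ge\sigma_0\}$ is
therefore a periodic orbit that meets $\overline\Sigma$. By
Lemma~\ref{lem:shape} it does so only at interior points, and these crossings
are transverse. So it is simple, and $Z\cap\{\sigma\ge\sigma_0\}$ is compact.

\emph{One arc.} It follows that
$\sigma\colon Z\cap\{\sigma\le2-\delta\}\to(0,2-\delta]$ is a proper local
homeomorphism, hence a covering. It has one sheet near $0$, and so it is a
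bijection. On the compact set $Z\cap\{\sigma\ge2-\delta\}$ all $|m_j|<1$ by
(d), so $\lambda$ is a local coordinate as well. Each component of this set is
thus an arc on which $\sigma$ and $\lambda$ are both strictly monotone. It
must have one end at $\sigma=2-\delta$ and the other at $\lambda=\lambda_0$.
Hence there is only one component. This proves that $Z$ is one arc, and (a).

\emph{Proof of (e).} Differentiating $\mathcal J=(0,\sigma)$ along the arc and
using Cramer's rule gives
$d\lambda/d\sigma=\prod_j(1-m_j)/\det D\mathcal J$. The denominator does not
depend on the local coordinates on $\Pi$, is continuous, and never vanishes.
It is positive at $\sigma_*$.

\emph{Proof of (c).} For $\sigma\le2-\delta$ we have $\lambda=O(\sqrt\eps)$.
If (c) failed for every $c$, there would thus be two convergent sequences with
the same values of $\eps$ and with limits other than $\Gamma_0$ and
$\Gamma_2$, whose parameters satisfy $\eps\log|\lambda_2-\lambda_1|\to0$. By
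\eqref{eq:graph}, the difference $D=p_2-p_1$ of their passages solves
\[
  D_z=\Big(\frac{\eps z}{p_1p_2}+O(1)\Big)D+(\lambda_2-\lambda_1)\,\bar a(z),
  \qquad \bar a\ge\min_Ua_\lambda>0 .
\]
Take the integrating factor that equals $1$ at $z=0$. By
Lemma~\ref{lem:pass}(b) it is exponentially small at $z=\pm z_0$. By
Lemma~\ref{lem:pass}(a) it is bounded below for $|z|\le\sqrt\eps$. Integration
over $[-z_0,z_0]$ shows that $\lambda_2-\lambda_1$ is exponentially small, a
contradiction.
\end{proof}

Let $\mathcal Q=\frac12AF_{zz}^2\sqrt{-F_uG_z}$. This is the quantity that
\cite[Theorem~8.1]{BH} computes from the fluxes; the Hopf point is
supercritical if $\mathcal Q<0$ and subcritical if $\mathcal Q>0$.

\begin{corollary}[Location]\label{cor:location}
In every rank, uniformly for $\delta\le\sigma\le2-\delta$,
\[
  \lambda(\sigma)-\lambda_H
  =\frac{G_z\mathcal Q}{2F_{zz}^3G_\lambda}\,\eps+O(\eps^{3/2}).
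\]
\end{corollary}

\begin{proof}
The planar system on the centre manifold has a maximal canard, an orbit
joining its attracting and repelling slow manifolds, at a parameter
$\lambda_c$ \cite[Theorem~3.2]{KS}. The stated expansion holds for $\lambda_c$
by the computation in \cite[Corollary~6.2]{BH}, which is local and does not
use $\mathcal Q\neq0$. The proof of Lemma~\ref{lem:pass} gives the same bounds
on $p$ for the maximal canard. So the proof of (c) shows that
$\lambda(\sigma)-\lambda_c$ is exponentially small.
\end{proof}

\section{Cooperative fast subnetworks}\label{sec:coop}

Let $\mathcal B\subset\R^s$ be a product of open intervals with
$S\subset\mathcal B\times[0,1]$. We call the fast subnetwork
\emph{cooperative} if, after the signs of some $y_i$ are changed, $M$ is
irreducible with nonnegative off-diagonal entries on $\mathcal B\times[0,1]$.
When the $y_i$ are the fast species, this holds for all rate constants if no
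reaction with one fast species as a reactant lowers another, and the graph of
these influences is strongly connected.

Write $y\ll\bar y$ if $y_i<\bar y_i$ for all $i$. We use the following facts
\cite[Chapter~4]{Smith}. The linearised layer flow in $y$ has positive entries
for $t>0$. The layer flow therefore turns $y\le\bar y$, $y\neq\bar y$ into
$y\ll\bar y$. The number $\mu$ is a simple eigenvalue of $M$ with positive
left and right eigenvectors, and the other eigenvalues have smaller real
parts.

\begin{theorem}[Cooperative subnetworks]\label{thm:coop}
Assume (E1) and (E2). Let the fast subnetwork be cooperative, with no layer
equilibria in $\mathcal B\times[0,1]$ outside $S$. Then (E3) holds, and the
constants in Theorem~\ref{thm:main} can be chosen so that also:
\begin{enumerate}[label=(\alph*),nosep]
\item every periodic orbit with $|\lambda|\le\lambda_0$ that meets a certain
  fixed neighbourhood of $\D$ belongs to the arc;
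\item for $\sigma\ge\delta$, one multiplier $m$ is positive with
  $|\eps\log m-I(\sigma)|\le\delta$, and the others lie in the open unit disc.
\end{enumerate}
In particular, $\gamma_\sigma$ is attracting where $d\lambda/d\sigma>0$.
\end{theorem}

\begin{proof}
\emph{Connections.} Separatrices leave $S$ along a positive or a negative
eigenvector. Along each of them, therefore, $f\gg0$ or $f\ll0$. Near $q_0$ the
equilibria $y_l(u)$ and $y_m(u)$ are ordered by $\ll$. By strong monotonicity
this property is open and closed in $(0,1]$, so it holds throughout. In the
same way $y_m$ and $y_r$ are ordered on $[0,1)$.

For $0<u<1$, the separatrix that points towards $y_l(u)$ stays in the order
interval between $y_l(u)$ and $y_m(u)$. So it converges to an equilibrium
other than $y_m(u)$, that is, to a sink on $S$. As in
Section~\ref{sec:setting}, this sink is $y_l(u)$. Likewise the separatrix that
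points towards $y_r(u)$ converges to $y_r(u)$. These are thus the two
separatrices, and we may assume $y_l\ll y_m\ll y_r$. The separatrix of $q_0$
leaves on the side opposite to $S_l$. It is increasing and bounded by
$y_r(0)$, and so converges to $y_r(0)$. The fold $q_1$ is treated in the same
way. This proves (E3), and shows that each slice of $\D$ at constant $u$ is
totally ordered by $\ll$.

\emph{A cone.} For $s=1$, (a) and (b) follow from planarity and Liouville's
formula, so let $s\ge2$. Put
\[
  \N_\kappa=\{(\eta,\upsilon)\in\R^s\times\R:\
  \text{neither }\eta\gg0\text{ nor }\eta\ll0,\ |\upsilon|\le\kappa|\eta|\}.
\]
Under the linearised layer flow on $\D$, the backward images of a nonzero
vector of $\N_0$ have components of both signs. At a point of $S$, with Perron
vectors $\xi$ and $\ell$,
\[
  e^{tM}\eta=e^{t\mu}(\ell\eta)\,\xi+O(e^{-ct})|\eta|,\qquad \xi\gg0 .
\]
So $|e^{tM}\eta|\le Ce^{-ct}|\eta|$ whenever $(e^{tM}\eta,0)\in\N_0$. Layer
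orbits in $\D$ spend a uniformly bounded time outside each neighbourhood of
$S$. Cutting them into blocks as in Lemma~\ref{lem:rates}, we find $L$ such
that the backward flow over any time in $[L,2L]$ stretches the vectors of
$\N_0$ by a factor at least $4$. The component $\upsilon$ is constant. Hence,
for small $\kappa>0$, this flow maps $\N_\kappa\setminus\{0\}$ into the
interior of $\N_\kappa$ and stretches by at least $3$. By compactness the same
holds, with factor $2$, for the flow of $X$ near $\D$. It also holds for
differences of two points at distance less than some $r>0$.

\emph{Proof of (a).} We adapt the criterion of Bonatti and Crovisier
\cite{BC} that excludes strong stable connections. The form $D_yz(q_0)$ is a
positive multiple of $\ell\gg0$. Cutting off the nonlinear part of $z$, we
obtain a function $\tilde\zeta$ that equals $z$ near $q_0$ and has
$D_y\tilde\zeta\gg0$ everywhere. Points with the same image under
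$\tilde\pi=(\tilde\zeta,u)$ differ by a vector of $\N_0$. In particular,
$\tilde\pi$ is injective on $\D$.

Let $\gamma_n$ be as in Lemma~\ref{lem:shape}; we must show that it is simple
for large $n$. By that lemma it lies within $o(1)$ of $\D$. Suppose that two
distinct points of $\gamma_n$ have the same image for infinitely many $n$.
Their distance tends to $0$. Follow both backwards in steps of length $L$
until the distance first reaches $r$. In the limit we obtain two distinct
points of $\D$ that differ by a vector of $\N_\kappa$ and have asymptotic
forward layer orbits. They have the same $u$ and so are ordered by $\ll$, a
contradiction.

Thus $\tilde\pi(\gamma_n)$ is a Jordan curve. It meets the half-line
$\{\tilde\zeta=0,\ u<0\}$ exactly in the images of $\gamma_n\cap\Sigma$, and
always transversally in the direction of increasing $\tilde\zeta$. Adjacent
crossings of a Jordan curve with a half-line have opposite directions. So
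there is only one crossing.

\emph{Proof of (b).} Take a convergent sequence with $\Gamma\neq\Gamma_0$.
Order the $s+1$ eigenvalues $\varrho_j$ of the monodromy matrix by decreasing
modulus, and let $\mu_2<\min(\mu,0)$ be the second largest real part of the
spectrum of $M$ on $S$. The plane spanned by $((1,\dots,1),0)$ and $(0,1)$
meets $\N_\kappa$ only in $0$, and so do its images at all times $t\ge L$. On
$S$, the nonzero vectors of $E^s=\{\ell\eta=0\}\times\{0\}$ lie in the
interior of $\N_\kappa$. So \eqref{eq:area} applies over every later period.
Together with Lemma~\ref{lem:rates}(a) for $DX^{[2]}$ and $DX^{[3]}$, it gives
\[
  \log|\varrho_1\varrho_2|=\oint\mu+o(1/\eps),\qquad
  \log|\varrho_1\varrho_2\varrho_3|\le\oint(\mu+\mu_2)+o(1/\eps).
\]
Hence $|\varrho_3|\le e^{-c/\eps}\min(1,|\varrho_1\varrho_2|)$. The trivial
multiplier $1$ is therefore $\varrho_1$ or $\varrho_2$. The other one is
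$m=\varrho_1\varrho_2$. It exceeds the remaining nontrivial multipliers in
modulus, so it is real and continuous along $[\delta,\sigma_*]$. At
$\sigma=\delta$ the cycle is planar and $m=\exp\oint\dv>0$. So $m>0$
throughout. The last assertion follows from Theorem~\ref{thm:main}(e); for
$\sigma\le\delta$, use the planar multiplier and the contraction of $w$.
\end{proof}

The three-variable Oregonator has the fast species $x$ and $y$ and the slow
species $u$:
\begin{equation}\label{eq:oreg}
  \eps'\dot x=x+y-xy-\mathsf qx^2,\qquad
  \dot y=\mathsf fu-y-xy,\qquad \dot u=\eps(x-u).
\end{equation}
Let $\mathsf q^*=0.0797\ldots$ be the real root of
$10\mathsf q^3+6\mathsf q^2+12\mathsf q-1$.

\begin{corollary}[The Oregonator]\label{cor:oreg}
Let $0<\mathsf q<\mathsf q^*$ and $\eps'>0$. Each of the two folds of
\eqref{eq:oreg} is a canard point for exactly one $\mathsf f>0$, and
$\mathsf f$ unfolds it. At both points all conclusions of
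Theorems~\ref{thm:main} and~\ref{thm:coop} hold.
\end{corollary}

\begin{proof}
On $\mathcal B=\{x>1,\ y>0\}$ the off-diagonal entries $(1-x)/\eps'$ and $-y$
of $M$ are negative. So the fast subnetwork is cooperative after
$y\mapsto-y$. Its equilibria in $\mathcal B$ are
\[
  y=\frac{x(1-\mathsf qx)}{x-1},\qquad
  u=\varphi(x)=\frac{x(1+x)(1-\mathsf qx)}{\mathsf f\,(x-1)},\qquad
  1<x<1/\mathsf q .
\]
Up to the scaling $(x,u)\mapsto\mathsf q(x,u)$, the graph of $\varphi$ is the
curve of \cite[Proposition~6.9]{BH}. As shown there, $\varphi$ decreases from
$+\infty$ to a nondegenerate minimum, increases to a nondegenerate maximum,
and decreases to $0$. Moreover $\beta=x-\varphi(x)$ has exactly one zero,
which lies at a given extremum for exactly one $\mathsf f$. On the curve,
\[
  \operatorname{tr}M=-\frac{\mathsf qx+y/x}{\eps'}-1-x<0,\qquad
  \det M=-\frac{\mathsf f\,(x-1)\,\varphi'(x)}{\eps'} .
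\]
At an extremum normalise $\xi_1=1$. Then $\ell_2<0$, so
$F_u=\mathsf f\ell_2<0$, $G_z=1$ and $F_{zz}=-F_u\varphi''\neq0$. The abscissa
of the fold does not depend on $\mathsf f$, so the derivative of $\beta$ along
the fold is $\varphi/\mathsf f\neq0$. This gives (E1) and (E2).
\end{proof}

The model of \cite[Example~8.2]{BH} is the case $\mathsf q=1/20$. The
corollary covers the subcritical explosion found there by simulation at
$\eps'=1$. It also covers the values $\eps'\approx0.388$ and
$\eps'\approx0.029$, at which $A$ vanishes at one of the two canard points.

\section{Foci on the attracting branch}\label{sec:foci}

Without cooperativity the sinks on $S_l$ may be foci. The next theorem counts
the folds described in \cite{CC}.

\begin{theorem}[Turning points]\label{thm:foci}
Let $s=2$, assume (E1)--(E3), and let $0<u_f<\sigma_1<\sigma_2<1$. Suppose
that the eigenvalues of $M$ on $S_l$ are real and distinct for $u<u_f$, and
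equal to $\mu\pm i\omega$ with $\omega>0$ for $u_f<u\le\sigma_2$. Suppose also
that $I>0$ on $[\sigma_1,\sigma_2]$. Take $\delta<\min(\sigma_1,1-\sigma_2)$
in Theorem~\ref{thm:main}, and put
$\Omega=\int_{\sigma_1}^{\sigma_2}\omega\,du/|\beta|$, integrated along $S_l$.
Then each of $d\lambda/d\sigma$ and $(1+m_1)(1+m_2)$ changes sign at least
\[
  \frac{\Omega-o(1)}{\pi\eps}
\]
times on $[\sigma_1,\sigma_2]$ as $\eps\to0$. Some of these cycles lie on no
orientable invariant $C^1$ surface.
\end{theorem}

\begin{proof}
Here $X$ denotes the original field \eqref{eq:sys}. On $[\sigma_1,\sigma_2]$
we have $\lambda(\sigma)\to0$ and $\gamma_\sigma\to\Gamma_\sigma$ uniformly,
so the estimates below are uniform in $\sigma$. Let $\mu_2$ be the smaller
real part of the spectrum of $M$, and $I_2<0$ its integral, defined like $I$.
Choose $u_0<u_f$ so close to $u_f$ that
$\kappa=\int_{u_0}^{u_f}(\mu-\mu_2)\,du/|\beta|$, taken along $S_l$, is
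smaller than $I$ and $-I_2$ on $[\sigma_1,\sigma_2]$.

Start the cycle at $t=0$ on the plane $u=u_0$ near $S_l$, and let $R_\sigma$
be the derivative of its Poincar\'e map on that plane. Let $e$ be a unit
eigenvector of $M$ for $\mu$ at $y_l(u_0)$, and let $V$ solve the variational
equation with $V(0)=(e,0)$. We estimate the length and the argument of
$R_\sigma e$.

\emph{Length.} The vector $\phi=f/\eps$ solves
$\phi'=D_yf\,\phi+\beta f_u$, and before $t=0$ the cycle has followed $S_l$
for a time of order $1/\eps$. So $\phi(0)=-\beta M^{-1}f_u+o(1)$, which means
that $X(0)/\eps$ tends to a nonzero tangent vector of $S_l$. Let $K'$ be the
arc of $S$ from $y_l(u_0)$ through $q_0$ to $y_m(\sigma_2)$. Over $K'$ the
eigenline of $\mu_2$ has a stable cone. The plane spanned by $X$ and $V$
avoids this cone at $t=0$, and hence until the cycle leaves a neighbourhood of
$K'$. Let $t_2$ be the take-off time plus a constant, so large that from then
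on the cycle is near $S_l$ and $\beta\le-c$. By \eqref{eq:area},
\[
  |X\wedge V|(t_2)\ge\exp\Big(\int_0^{t_2}\mu-o(1/\eps)\Big).
\]
For $t_2\le t\le T$, subtract from $V$ the multiple of $X$ that cancels its
$u$-component. The remainder $\eta\in\R^2$ satisfies
\[
  \eta'=\big(D_yf-f\,D_y\beta/\beta\big)\eta,\qquad
  |\eta|\ge c\,|X\wedge V|,\qquad \eta(T)=R_\sigma e,
\]
and on $S_l$ this matrix is $M$. Lemma~\ref{lem:rates}(b) with $E^s=0$, and
Liouville's formula, now give
\begin{equation}\label{eq:length}
  |R_\sigma e|\ge\exp\frac{I-\kappa-o(1)}\eps,\qquad
  \det R_\sigma=\exp\frac{I+I_2+o(1)}\eps .
\end{equation}

\emph{Argument.} The eigenline of $\mu_2$ lies in $\ker du$. So the angle
between $\ker du$ and the plane of $X$ and $V$ is bounded below when the cycle
leaves the neighbourhood of $K'$. This persists during the bounded time up to
$t_2$, since the layer flow preserves $\ker du$. At $t_2$ the angle between
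$X$ and $\ker du$ is $o(1)$. Hence the line $\R\eta(t_2)$, in which the two
planes meet, converges uniformly to the tangent line of the separatrix. A
continuous argument of $\eta(t_2)$ is therefore bounded on
$[\sigma_1,\sigma_2]$, uniformly in $\eps$.

In time $L$ the flow $e^{tM}$ turns every vector by $\pm\omega L$, up to an
error of at most $\pi$. Here $\omega=0$ for $u\le u_f$, and the sign is the
same for all $u>u_f$. Cutting $[t_2,T]$ into blocks of arbitrarily large
length $L$, we obtain for a continuous argument
\[
  \arg R_\sigma e=\pm\frac1\eps\int_{u_f}^{\sigma}\frac{\omega\,du}{|\beta|}
  +o(1/\eps).
\]

\emph{Conclusion.} There are thus at least $(\Omega-o(1))/(\pi\eps)$
increasing values of $\sigma$ at which $R_\sigma e=me$, with $m$ alternately
positive and negative. By \eqref{eq:length}, $|m|>1$, and the other multiplier
$\det R_\sigma/m$ has modulus less than $1$. So $(1-m_1)(1-m_2)$ and
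$(1+m_1)(1+m_2)$ alternate in sign, and Theorem~\ref{thm:main}(e) applies.
When $m<0$, both multipliers are negative, whereas a cycle on an orientable
invariant surface has a positive one.
\end{proof}

\begin{example}[No invariant surface]\label{ex:foci}
With $\varphi(x)=21-24x+9x^2-x^3$ and $d>0$, consider
\[
  \dot x=x(y-1),\qquad \dot y=y\big(\varphi(x)-u+d(1-y)\big),\qquad
  \dot u=\eps u(x-2-\lambda).
\]
Each monomial is the rate of a reaction that changes one of its reactants by
one molecule. So this is a mass-action system with $s=2$. Its positive
critical curve is $y=1$, $u=\varphi(x)$. The branches $S_l$, $S_m$, $S_r$ lie
over the intervals $[1,2]$, $[2,4]$, $[4,5]$ of $x$, and the normalised height
is $(u-1)/4$. The eigenvalues of $M$ solve
$\varrho^2+d\varrho-x\varphi'(x)=0$. At the folds $F_u=-x/d$ and
$F_{zz}=x\varphi''/d\neq0$, and at $x=2$ we have $G_z=1$ and $G_\lambda=-1$.
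So (E1) and (E2) hold. For $1\le u\le5$ the function
\[
  H=y-\log y-\int_1^x\frac{\varphi(t)-u}{t}\,dt
\]
is proper on the positive quadrant, and $\dot H=-d(y-1)^2$ along the layer
flow. By LaSalle's principle every separatrix converges to an equilibrium
other than its origin, which gives (E3).

On $S_l$ the quantity $-x\varphi'(x)=3x(2-x)(4-x)$ increases with the height
from $0$ to $9$. So for $d<6$ there is a single transition from nodes to foci,
at a normalised height $u_f$ that tends to $0$ with $d$. As $d\to0$ we have
$-d/2\le\mu\le0$ on $S_l$ and $\mu\to\sqrt{x\varphi'}$ on $S_m$, while
$du/\beta$ does not depend on $d$. Hence, for any $0<\sigma_1<\sigma_2<1$,
Theorem~\ref{thm:foci} applies once $d$ is small. This network undergoes the
full canard explosion, but no invariant $C^1$ disc contains its canard cycles.
\end{example}

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:main} settles the first of the two problems that
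\cite[Section~9]{BH} poses for fast subnetworks of higher rank. Its only
hypothesis away from the critical curve is (E3), which says that the singular
cycles exist. The existence, uniqueness and location of the branch are then as
in the plane. Its stability is also planar in character for cooperative
subnetworks, but need not be when the attracting branch carries foci.

Some questions remain. Our exponential estimate is for fixed $\delta$; in the
plane and for $A\neq0$, \cite{KS} also allows $\delta$ to shrink like a power
of $\eps$, and we have not extended this refinement. In the situation of
Theorem~\ref{thm:foci} a multiplier passes through $-1$ many times, and we do
not describe the cycles that meet $\Sigma$ more than once. Folds with
additional unstable fast directions, which \cite[Theorem~8.1]{BH} admits
locally, are excluded by (E1). Finally, we do not address the second problem
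of \cite{BH}, a combinatorial criterion for the existence of canard points in
rank $s\ge2$.

\end{document}
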